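\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\oo}{\mathcal O}
\newcommand{\vv}{\mathcal V}
\newcommand{\ww}{\mathcal W}
\newcommand{\uu}{\mathcal U}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The spectral sector of the Kramers-Fokker-Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}
\small
\begin{center}\bf R\'esum\'e\end{center}
Lorsque la hessienne du potentiel est major\'ee, le spectre de l'op\'erateur de
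Kramers-Fokker-Planck est contenu dans un secteur explicite, dont l'angle est
optimal en dimension au moins deux. Hors de ce secteur, on d\'etermine l'ordre
de croissance de la r\'esolvante, uniform\'ement en la temp\'erature.

\begin{center}\bf Abstract\end{center}
If the Hessian of the potential is bounded from above, then the spectrum of the
Kramers-Fokker-Planck operator lies in a sector, and not only in a cusp or a
parabola. The angle is explicit, and it is optimal in every dimension $n\ge2$.
Outside the sector we find the optimal order of growth of the resolvent,
uniformly in the temperature. The semigroup is analytic in $t>0$, although the
potential need not be analytic. We also compute the low temperature limit of the
resolvent norm near the origin, without any Morse assumption.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The spectrum of the generator of a kinetic equation tells how fast the solutions
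relax, and how fast they may oscillate while doing so. These generators are far
from selfadjoint, so one needs to know the size of the resolvent as well. For
the Kramers-Fokker-Planck equation the numerical range gives no bound on the
frequencies of oscillation. Using hypoelliptic estimates, H\'erau and Nier
\cite{HerNi} confined the spectrum to a cusp $|\Im z|\le C(1+\Re z)^N$; see also
Eckmann and Hairer \cite{EH} and Helffer and Nier \cite{HelNi}.

The operator in question is
\begin{equation}\label{defP}
P=v\cdot h\D_x-V'(x)\cdot h\D_v+\frac\gamma2\big(-h^2\Delta_v+|v|^2-hn\big)
\end{equation}
on $L^2(\R^{2n})$. Here $V\in C^\infty(\R^n;\R)$, $\gamma>0$ is the friction and
$h>0$ plays the role of the temperature. H\'erau, Sjöstrand and Stolk
\cite[Theorem 1.1]{HSS} considered the limit $h\to0$ for a Morse function $V$
with bounded derivatives of order $\ge2$, such that $|V'|\ge c_0>0$ near
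infinity. They proved that $(P-hz)^{-1}=\oo(1/h)$ for bounded $z$ away from the
eigenvalues of the quadratic models, and that
\begin{equation}\label{old}
\norm{(P-z)^{-1}}\le C|z|^{-1/3}h^{-2/3}\quad\text{for}\quad
\Re z\le c|z|^{1/3}h^{2/3},\ \ |z|\ge Ch .
\end{equation}

The eigenvalues near $0$ have since been analyzed in great detail \cite{HHS,BLM},
recently also for some degenerate potentials \cite{Del}. For large $z$, the best
result that we know for potentials with bounded derivatives of order $\ge2$ is
that of Alphonse, Bouclet and L\'eautaud \cite[Theorem 1.15]{ABL}. For fixed $h$,
the spectrum lies in a parabola $|\Im z|\le C(1+(\Re z)^2)$, and outside it the
resolvent is $\oo(|z|^{-1/2})$. They prove this in $L^p$, and trace the $L^2$
case back to \cite{HerNi}. Related estimates on closed manifolds are in
\cite{NSW}. For quadratic $V$ the eigenvalues are explicit and lie in a sector,
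and Aleman and Viola \cite{AV} have described the semigroups of such operators at
complex times.

We show here that the spectrum lies in a sector as soon as
\begin{equation}\label{H}
\textbf{(H)}\qquad V''(x)\le M\quad\text{for all }x\in\R^n,
\end{equation}
in the sense of symmetric matrices, for some $M>0$. Define
$\theta_*\in\,]0,\pi/6]$ by
\begin{equation}\label{thetastar}
\sin\theta_*=
\begin{cases}
\dfrac12, & M\le\gamma^2/2,\\[3mm]
\dfrac{\gamma}{2\sqrt M}\sqrt{1-\dfrac{\gamma^2}{4M}}, & M\ge\gamma^2/2 .
\end{cases}
\end{equation}
We also write $P$ for the closure of \eqref{defP} from $C_0^\infty$. It is
m-accretive for every smooth $V$ \cite[Proposition 5.5]{HelNi}. The norm of a
resolvent is $+\infty$ on the spectrum, by convention. Let $\mathcal C$ be the
set of critical points of $V$. For $x_0\in\mathcal C$, let $P_{x_0}$ be the
operator \eqref{defP} with $h=1$ and potential $\frac12V''(x_0)x\cdot x$. The
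main result is as follows.

\begin{theo}\label{main}
Assume {\bf(H)}.
\begin{description}
\item{a)} If $|V'|\ge c_0>0$ outside a compact set, then for every $z\in\C$,
$$
\lim_{h\to0}h\norm{(P-hz)^{-1}}=\max_{x_0\in\mathcal C}\norm{(P_{x_0}-z)^{-1}},
$$
the maximum being $0$ if $\mathcal C$ is empty. The convergence is uniform on
compact sets that avoid the spectra of the $P_{x_0}$.
\item{b)} For every $h>0$,
\begin{equation}\label{sector}
\sigma\big(P+\tfrac12\gamma hn\big)\subset\{z;\ \Re z\ge|z|\sin\theta_*\}.
\end{equation}
For $0<\theta<\theta_*$ there is a constant $C=C(n,\gamma,M,\theta)$ such that
for all $h>0$, $|z|\ge Ch$ and $\Re z\le|z|\sin\theta$,
\begin{equation}\label{res}
\norm{(P-z)^{-1}}\le\frac{C}{\sqrt{h|z|}}
\exp\Big(C\frac{(\Re z)_+^2}{h|z|}\Big).
\end{equation}
\end{description}
\end{theo}

In a) the critical points may be degenerate and need not be isolated. Part b)
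needs no lower bound on $V''$ or $|V'|$, and no bound on higher derivatives. In
the region $\Re z\le C\sqrt{h|z|}$, \eqref{res} gives both \eqref{old} and the
$L^2$ bound $\oo(|z|^{-1/2})$ quoted above. For $M\le\gamma^2/2$ the sector is
$|\arg z|\le\pi/3$.

Part b) is deduced from a statement about the semigroup. Put
\begin{equation}\label{defY}
Y(T)=\int_0^T\min\big(\eps r,\eps(T-r),\tan\theta\big)\,dr,\qquad
\Omega=\{t;\ \Re t>0,\ |\Im t|<Y(\Re t)\}.
\end{equation}
Thus $Y(T)=\eps T^2/4$ for $T\le2\eps^{-1}\tan\theta$, and beyond that point $Y$
is affine with slope $\tan\theta$.

\begin{theo}\label{time}
Assume {\bf(H)} and let $0<\theta<\theta_*$. There is
$\eps=\eps(\gamma,M,\theta)>0$ such that for every $h>0$, $e^{-tP/h}$ extends to
a holomorphic function $\Omega\to\mathcal L(L^2)$, with
$\norm{e^{-tP/h}}\le e^{\gamma n\Re t/2}$.
\end{theo}

The next two theorems show that Theorem \ref{main} b) is sharp. Recall that polar
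subsets of $\R$ have Lebesgue measure zero.

\begin{theo}\label{angle}
There is a real function $W\in C^\infty(\R^n)$, bounded with all its derivatives,
with the following property. Let $M,\gamma,h>0$, and if $n=1$ assume
$M\le\gamma^2/2$. Then for all $s\in\R$ outside a polar set, the operator $P$
with potential
$$
V(x)=\tfrac12M|x|^2+sW(x)
$$
has compact resolvent and infinitely many eigenvalues $z_j$, and
$$
\liminf_{j\to\infty}\frac{\Re z_j}{|z_j|}=\sin\theta_* .
$$
\end{theo}

For small $s$ these potentials are uniformly convex, fulfil all the assumptions
of \cite{HSS}, and satisfy $V''\le M+\oo(s)$. Since $\theta_*$ is continuous in
$M$, no larger angle is possible in \eqref{sector}, even if the vertex is moved.
For $s=0$ and $M\ge\gamma^2/4$, all eigenvalues satisfy
$\Re z\ge\gamma|z|/(2\sqrt M)$. So the harmonic potential is not extremal, and
arbitrarily small perturbations open its sector by a fixed amount.

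One case is left open. For $n=1$ and $M>\gamma^2/2$ we know only that the best
angle lies between $\theta_*$ and $\min(\pi/6,\arcsin(\gamma/(2\sqrt M)))$. The
ratio of these two bounds tends to $1$ as $M/\gamma^2\to\infty$.

\begin{theo}\label{lower}
Let $V$ be any smooth potential with a critical point. There are $c,C>0$ such
that for $0<h\le1$, $|z|\ge Ch$ and $0\le\Re z\le(h|z|\log(|z|/h))^{1/2}$,
$$
\norm{(P-z)^{-1}}\ge\frac{c}{\sqrt{h|z|}}\exp\Big(c\frac{(\Re z)^2}{h|z|}\Big).
$$
For $V=0$ this holds in the whole region $|z|\ge Ch$, $0\le\Re z\le|\Im z|$.
\end{theo}

The proof of Theorem \ref{time} rests on the homogeneity of $v\cdot\D_x$ in $v$.
We let time run along a complex path with speed $\tau(r)$, and dilate the
velocity by the same factor. Then $v\cdot\D_x$ is unchanged and $x$ stays real,
so no analyticity of $V$ is needed. The force term is no longer antisymmetric,
and we compensate for this with a weight $\exp(\kappa(r)V'(x)\cdot v)$. Both
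deformations are trivial at the two ends of the path, so the resulting bound
holds in the original $L^2$ space.

These tools have predecessors. Complex dilations go back to Aguilar and Combes
\cite{AC}. Degond \cite{Deg1} used them in the velocity variable for the
linearized Vlasov-Poisson equation. Wang \cite{Wa} has recently used them in the
$x$ variable for $P$, with dilation analytic potentials. Proving analyticity in
time by putting a parameter in the time variable is a known device for parabolic
equations \cite{An}. The cross term $V'\cdot v$ is familiar from hypocoercivity,
and is part of the weight in \cite{HSS}. Theorem \ref{main} a) is proved by an
argument of limit operator type. In Theorem \ref{angle}, the use of potential
theory in a coupling constant follows an idea of Christiansen \cite{Ch} for
resonances.

The weight is constructed in Section \ref{secweight}. Section \ref{secCauchy}
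recalls how to solve the deformed equations, and Section \ref{sectime} proves
Theorem \ref{time}. Section \ref{seclarge} contains the proofs of Theorem
\ref{main} b) and Theorem \ref{lower}, and Section \ref{secsmall} that of Theorem
\ref{main} a). In Section \ref{secquad} we compute the first variation of a
twisted heat trace at the harmonic potential, and in Section \ref{secangle} we
deduce Theorem \ref{angle}.

\section{Complex dilation and weight function}\label{secweight}

\subsection{Scaling}

Replacing $(x,v)$ by $(\sqrt h\,x/\gamma,\sqrt h\,v)$, we see that $P$ is
unitarily equivalent to $\gamma h(K-n/2)$, where
\begin{equation}\label{defK}
K=v\cdot\D_x-(F(x)+G(x))\cdot\D_v+\tfrac12(-\Delta_v+|v|^2),
\end{equation}
with $G=0$ and
\begin{equation}\label{defU}
F=U',\qquad U(x)=h^{-1}V(\sqrt h\,x/\gamma),\qquad U''\le m:=M/\gamma^2 .
\end{equation}
For $G=0$ we have
\begin{equation}\label{energy}
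\norm{\D_vu}^2+\norm{vu}^2=2\Re(Ku,u)\le2\norm{Ku}\norm u,\qquad u\in\mathcal D(K).
\end{equation}

In view of Theorem \ref{angle}, we also allow a smooth bounded
$G:\R^n\to\C^n$. By \eqref{energy}, $G\cdot\D_v$ is a perturbation with relative
bound zero. Hence $K+\frac12\norm G_\infty^2$ is m-accretive, its domain does not
depend on $G$, and $C_0^\infty$ is a core. The domain is continuously embedded in
$$
\vv=\{u\in L^2(\R^{2n});\ vu,\ \D_vu\in L^2\}.
$$

\subsection{The deformed operator}

In the rest of this section we assume that $U'$ and $U''$ are bounded. Put
$D=\D_r+v\cdot\D_x$. For Lipschitz functions $\tau\ne0$ and $\kappa$ of
$r\in[0,T]$, define a family of bounded operators $\vv\to\vv'$ by
\begin{equation}\label{defB}
\begin{split}
B[\tau,\kappa]={}&-\frac{\tau^3}2(\D_v-\kappa F)^2-\tau^2(F+G)\cdot(\D_v-\kappa F)
+\frac{|v|^2}{2\tau}-\kappa U''v\cdot v\\
&+\frac{\dot\tau}\tau\Big(v\cdot(\D_v-\kappa F)+\frac n2\Big)-\dot\kappa F\cdot v .
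\end{split}
\end{equation}
It arises from two applications of the chain rule. First, if $(\D_t+K)u=0$,
$\tau>0$ and $\dot t(r)=\tau(r)$, then
\begin{equation}\label{dilation}
w(r,x,v)=\tau(r)^{-n/2}u\big(t(r),x,v/\tau(r)\big)\quad\text{solves}\quad
(D+B[\tau,0])w=0 .
\end{equation}
Secondly,
\begin{equation}\label{conj}
e^{\kappa F\cdot v}(D+B[\tau,0])e^{-\kappa F\cdot v}=D+B[\tau,\kappa].
\end{equation}
We call a family $B(r)$ {\it coercive} if
$\Re(B(r)w,w)\ge c\norm w_\vv^2-C\norm w^2$ for some $c,C>0$, all $w\in\vv$ and
almost all $r$.

\begin{prop}\label{weight}
Let $0<\theta<\theta_*$. There are $\eps,C_0>0$ and a smooth function $k$ with
$k(0)=0$, depending only on $m$ and $\theta$, such that the following holds. If
$y(r)$ is real with $|y|\le\tan\theta$ and $|\dot y|\le\eps$, then
\begin{description}
\item{a)} $\Re(B[1+iy,k(y)]w,w)\ge-C_0\norm G_\infty^2\norm w^2$ for $w\in\vv$;
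\item{b)} $B[1+iy,\mu k(y)]$ is coercive for every $\mu\in[0,1]$.
\end{description}
\end{prop}

\begin{proof}
We may assume $m\ge1/2$. Then \eqref{thetastar} says that
$4\sin^2\theta_*=2b_*-b_*^2$, where $b_*=1/(2m)$. Taking $\beta\sin^2\theta$
slightly smaller than $b_*$, we find $\beta>0$ with
\begin{equation}\label{beta}
m\beta\sin^2\theta<\tfrac12,\qquad 2\beta-\beta^2\sin^2\theta>4 .
\end{equation}
Put
$$
\tau=1+iy,\qquad\kappa=k(y)=\frac{\beta y^2}{(1+y^2)^2},
$$
and note that $y^2/(1+y^2)\le\sin^2\theta$. Write $p=\norm{\D_vw}$ and
$q=\norm{Fw}$. The constants in the proof of a) depend only on $m$ and $\theta$.

\smallskip\noindent{\it The terms in $\D_v$ and $F$.}
Leaving $G$ aside, the first two terms of \eqref{defB} add up to
$$
-\tfrac12\tau^3\Delta_v+(\kappa\tau^3-\tau^2)F\cdot\D_v
+\tfrac12(2\kappa\tau^2-\kappa^2\tau^3)|F|^2 .
$$
Since $(F\cdot\D_vw,w)$ is purely imaginary, their contribution to $\Re(Bw,w)$ is
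at least $\frac12(a_{11}p^2-2|a_{12}|pq+a_{22}q^2)$, where
$$
a_{11}=\Re\tau^3,\qquad a_{12}=\Im(\kappa\tau^3-\tau^2),\qquad
a_{22}=\Re(2\kappa\tau^2-\kappa^2\tau^3).
$$
As $\theta<\pi/6$, we have $a_{11}=1-3y^2\ge1-3\tan^2\theta>0$. Moreover
$a_{12}=\oo(y)$, $a_{22}=\oo(y^2)$, and by \eqref{beta},
\begin{align*}
a_{11}a_{22}-a_{12}^2&=2\kappa\Re(\tau^3\overline\tau^2)-\kappa^2|\tau|^6-(\Im\tau^2)^2\\
&=y^2\Big(2\beta-\beta^2\frac{y^2}{1+y^2}-4\Big)\ge cy^2 .
\end{align*}
So this contribution is at least $c(p^2+y^2q^2)$, with a new $c>0$.

\smallskip\noindent{\it The terms quadratic in $v$.}
Since $\kappa\ge0$ and $U''\le m$, they contribute at least
$$
\frac1{1+y^2}\Big(\frac12-m\beta\frac{y^2}{1+y^2}\Big)\norm{vw}^2\ge c\norm{vw}^2 .
$$

\smallskip\noindent{\it The remaining terms.}
We have $((v\cdot\D_v+n/2)w,w)=i\Im(\D_vw,vw)$, and
$|\dot\kappa+\kappa\dot\tau/\tau|\le C\eps|y|$. Hence the second line of
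\eqref{defB} contributes at most $C\eps(p+|y|q)\norm{vw}$ in absolute value. This
is absorbed when $\eps$ is small. The term containing $G$ is bounded by
$C\norm G_\infty(p+|y|q)\norm w$, and a) follows.

For b), all terms containing $F$ or $G$ are bounded from $\vv$ to $L^2$, so they
do not affect coercivity. Since $0\le\mu\kappa\le\kappa$, the others contribute
at least $c(p^2+\norm{vw}^2)-\eps p\norm{vw}$.
\end{proof}

\section{Review of kinetic Cauchy problems}\label{secCauchy}

We need a version of the variational theory for kinetic equations (see
\cite{Deg2}), and include the short proof. Let
$$
\ww=\{w\in L^2(0,T;\vv);\ Dw\in L^2(0,T;\vv')\}.
$$

\begin{lemma}\label{Lions}
The space $\ww$ embeds continuously in $C([0,T];L^2)$, and
$\frac d{dr}\norm w^2=2\Re(Dw,w)$ for $w\in\ww$. If $B(r):\vv\to\vv'$ is bounded,
measurable and coercive, then
\begin{equation}\label{iso}
\ww\ni w\longmapsto\big((D+B)w,\,w(0)\big)\in L^2(0,T;\vv')\times L^2
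\end{equation}
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the Fourier projection onto frequencies $|\xi|\le N$ in the $x$
variable. It commutes with $D$. On $\vv$, $L^2$ and $\vv'$ it is a contraction
that tends strongly to $1$. The operator $v\cdot\D_x\Pi_N$ is antisymmetric and
bounded from $\vv$ to $L^2$.

If $w\in\ww$, it follows that $\D_r\Pi_Nw\in L^2(0,T;\vv')$. The classical
parabolic theory \cite{LM} then gives continuity and the energy identity for
$\Pi_Nw$, and for differences of such functions. Since $\Pi_Nw\to w$ in $\ww$,
the identity shows that the convergence also holds in $C([0,T];L^2)$. This proves
the first statement. Injectivity of \eqref{iso} follows by Gronwall's lemma.

Given data $(g,f)$, Lions' theorem \cite{LM}, applied in
$\Pi_N\vv\subset\Pi_NL^2$, gives a solution $w_N$ of
$Dw_N+\Pi_NBw_N=\Pi_Ng$, $w_N(0)=\Pi_Nf$. By the energy identity $w_N$ is bounded
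in $L^2(0,T;\vv)$, and by the equation it is then bounded in $\ww$. Any weak limit
solves $(D+B)w=g$, $w(0)=f$.
\end{proof}

When \eqref{iso} is an isomorphism for $B=B[\tau,\kappa]$, we denote by
$\uu[\tau,\kappa]\in\mathcal L(L^2)$ the map $w(0)\mapsto w(T)$ for solutions of
$(D+B)w=0$. Isomorphisms form an open set, on which inversion is holomorphic. So
if $B$ depends holomorphically on a parameter, $\uu$ is defined and holomorphic
near every value of the parameter for which $B$ is coercive.

\section{The evolution problem in complex time}\label{sectime}

Theorem \ref{time} follows by scaling from the case $G=0$ of the next result.

\begin{prop}\label{ext}
Let $U$ be smooth with $U''\le m$, and let $\theta,\eps,C_0$ be as in Proposition
\ref{weight}. Put $\omega=C_0\norm G_\infty^2$. Then $e^{-tK}$ extends
holomorphically to the set $\Omega$ in \eqref{defY}, and
$\norm{e^{-tK}}\le e^{\omega\Re t}$ there.
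\end{prop}

\begin{proof}
In the first two steps we assume that $U'$ and $U''$ are bounded.

\smallskip\noindent{\it Construction of the extension.}
Fix $T>0$ and let $\rho(r)=\min(\eps r,\eps(T-r),\tan\theta)$. By Proposition
\ref{weight} b) with $\mu=0$, the function $\zeta\mapsto\uu[1+\zeta\rho,0]$ is
holomorphic near the segment $i[-1,1]$.

Let $\zeta$ be real and small, $\tau=1+\zeta\rho$, $t(0)=0$, and $u(t)=e^{-tK}f$
with $f\in\mathcal D(K)$. Then $u$ is continuous with values in $\vv$. So the
function $w$ in \eqref{dilation} lies in $L^2(0,T;\vv)$, and by its equation it
lies in $\ww$. Since $\tau(0)=\tau(T)=1$ and $t(T)=T+\zeta Y(T)$, we get
$$
\uu[1+\zeta\rho,0]=e^{-(T+\zeta Y(T))K}.
$$
Thus $e^{-tK}$ extends holomorphically to a thin open rectangle, symmetric about
the real axis, that contains the segment $T+iY(T)[-1,1]$. If two such rectangles
meet, their intersection is connected and contains a real interval. The
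extensions therefore agree, and define a holomorphic function on $\Omega$.

\smallskip\noindent{\it Estimate of the extension.}
Let $t=T+i\lambda Y(T)$ with $|\lambda|<1$, and put $y=\lambda\rho$. By
Proposition \ref{weight} b), the function $\mu\mapsto\uu[1+iy,\mu k(y)]$ is
holomorphic near $[0,1]$. At $\mu=0$ it equals $e^{-tK}$.

For purely imaginary $\mu$, multiplication by $e^{\mu k(y)F\cdot v}$ preserves
$\ww$. Indeed it is uniformly bounded on $\vv$ and $\vv'$, and
$D(k(y)F\cdot v)=\oo(1+|v|^2)$ maps $\vv$ to $\vv'$. This multiplier equals $1$
at $r=0$ and $r=T$. By \eqref{conj}, our function of $\mu$ is constant for small
imaginary $\mu$, and hence near $[0,1]$. So
$$
e^{-tK}=\uu[1+iy,k(y)].
$$
Proposition \ref{weight} a) and the energy identity give
$\norm{e^{-tK}}\le e^{\omega T}$.

\smallskip\noindent{\it General potentials.}
The function $g=U-m|x|^2/2$ is concave. The infimum of its tangent affine
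functions at the points $|x'|\le R$ is concave and Lipschitz, and equals $g$ for
$|x|\le R$. Let $g_R$ be the convolution of this infimum with a nonnegative
mollifier of radius $1/R$, and put
$$
U_R(x)=g_R(x)+mR\sqrt{R^2+|x|^2}.
$$
Then $U_R'$ and $U_R''$ are bounded, $U_R''\le m$, and $U_R'\to U'$ locally
uniformly as $R\to\infty$. The corresponding operators $K_R$ converge to $K$ on
the core $C_0^\infty$. By the Trotter-Kato theorem, $e^{-tK_R}\to e^{-tK}$
strongly for $t>0$. Since $\Omega$ and $\omega$ do not depend on $R$, we conclude
by applying Vitali's theorem to the matrix elements of $e^{-tK_R}$.
\end{proof}

\section{Resolvent estimates for large $z$}\label{seclarge}

\subsection{Proof of Theorem \ref{main} b)}

Let $\alpha=\tan\theta$, $z=a+ib$ and $0<\lambda<1$. Let $\Gamma$ be the curve
$t=T+i\lambda Y(T)$, $T>0$. If $a<-\omega$ and $b>0$, Proposition \ref{ext} and
Cauchy's theorem give
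$$
(K-z)^{-1}=\int_0^\infty e^{tz}e^{-tK}dt=\int_\Gamma e^{tz}e^{-tK}dt .
$$
The last integral is holomorphic in the half-plane $a+\omega<\lambda\alpha b$.
The norm of the resolvent blows up at the boundary of the resolvent set, so this
half-plane contains no spectrum. Letting $\lambda\to1$, and using also the
conjugate curve, we get
\begin{equation}\label{specG}
\sigma(K)\subset\{z;\ \Re z+\omega\ge\alpha|\Im z|\},
\end{equation}
and outside this set
\begin{equation}\label{laplace}
\norm{(K-z)^{-1}}\le2\int_0^\infty e^{(a+\omega)T-|b|Y(T)}dT .
\end{equation}

From here to the end of Section \ref{secsmall} we take $G=0$, so that $\omega=0$.
Letting $\theta\to\theta_*$ in \eqref{specG} gives \eqref{sector}.

Split the integral \eqref{laplace} at $T=2\alpha/\eps$. Before that point the
exponent is $aT-\eps|b|T^2/4$. After it the exponent is affine, with slope
$a-\alpha|b|$. Hence
$$
\norm{(K-z)^{-1}}\le2\Big(\sqrt{\frac{4\pi}{\eps|b|}}+\frac1{\alpha|b|-a}\Big)
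\exp\frac{a_+^2}{\eps|b|},\qquad a<\alpha|b|,\ b\ne0 .
$$
Let $0<\theta'<\theta$, $|z|\ge1$ and $a\le|z|\sin\theta'$. If $a\ge-|b|$, then
both $|b|$ and $\alpha|b|-a$ are at least $c|z|$. If $a<-|b|$, accretivity gives
$\norm{(K-z)^{-1}}\le\sqrt2/|z|$. In both cases,
$$
\norm{(K-z)^{-1}}\le C|z|^{-1/2}\exp(Ca_+^2/|z|).
$$
Here $\theta'<\theta_*$ is arbitrary. Applying this estimate at the point
$z/(\gamma h)+n/2$, with $|z|/h$ large, we get \eqref{res}. \qed

\subsection{Proof of Theorem \ref{lower}}

Put
$$
\nu(K-z)=\inf\{\norm{(K-z)u};\ u\in C_0^\infty,\ \norm u=1\}.
$$
This function of $z$ is $1$-Lipschitz. The antiunitary map
$u\mapsto\overline{u(x,-v)}$ conjugates $K-z$ to its adjoint, so
\begin{equation}\label{nu}
\nu(K-z)=\norm{(K-z)^{-1}}^{-1}\quad\text{for all }z\in\C .
\end{equation}

We may assume that $V'(0)=0$. Then $F=\oo(1)$ on the unit ball, uniformly for
$h\le1$. Write $z/(\gamma h)+1/2=a+ib$. Since $K$ has real coefficients, we may
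assume $b>0$. Then $b$ is large and $0<a\le2b$, and we have $a^2\le Cb\log b$
unless $V=0$. We must prove that
\begin{equation}\label{goal}
\nu\big(K-\tfrac{n-1}2-a-ib\big)\le C\sqrt b\,e^{-ca^2/b}.
\end{equation}
By the Lipschitz property it suffices to do so when $\hbar:=b/a^2$ is at most a
small fixed constant.

Put $\xi=b/\sqrt a$, $\delta=a/b\in\,]0,2]$ and $v_1=\sqrt a(1+\delta y)$. Then
$$
L:=\tfrac12(-\D_{v_1}^2+v_1^2)+i\xi v_1-a-ib=-\tfrac a2\big(\hbar^2\D_y^2+Q(y)\big),
$$
where $Q(y)=1-2(\delta+i)y-\delta^2y^2$. For complex $y$ near $0$, let
$\psi(y)=-i\int_0^yQ^{1/2}$. Then $\psi'=-i+\oo(y)$, and
$\Re\psi=-y^2/2+\oo(y^3)$ for real $y$.

Fix a small $r_0>0$, independent of $\delta$. Along each segment from $-ir_0$ to
a point of $[-r_0,r_0]$, the function $\Re\psi$ is increasing. The complex
Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{Ol} therefore gives an
exact solution of $Lq=0$ such that, uniformly on $[-r_0,r_0]$,
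$$
q=Q^{-1/4}e^{\psi/\hbar}(1+\oo(\hbar)),\qquad\hbar\D_yq=\oo(1)e^{\psi/\hbar}.
$$
Let $g=\chi(y)q$, where $\chi\in C_0^\infty(]-r_0,r_0[)$ equals $1$ near $0$. Then
$$
\norm{Lg}\le Cae^{-c/\hbar}\norm g,\qquad
\norm{v_1g}+\norm{\D_{v_1}g}\le C\sqrt a\norm g .
$$

Write $v=(v_1,v')$ and take the test function
$e^{i\xi x_1}\varphi(x)g(v_1)e^{-|v'|^2/2}$, with a fixed $\varphi\ne0$ supported
in the unit ball. It shows that the left side of \eqref{goal} is at most
$$
Cae^{-c/\hbar}+C\sqrt a .
$$
The second term comes from $v\cdot\varphi'$ and $F\cdot\D_v$. For $V=0$ it is
removed by spreading out $\varphi$. Otherwise it is $\oo((b\log b)^{1/4})$, which
is bounded by the right side of \eqref{goal} for small $c$, since
$a^2/b\le C\log b$. Finally $a=\sqrt{b/\hbar}$, so the first term is also of the
required size after decreasing $c$. \qed

\section{Resolvent estimates for small $z$}\label{secsmall}

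\subsection{Localization}

The first lemma keeps quasimodes away from the region where the force is large.
It uses only the upper bound on the Hessian.

\begin{lemma}\label{force}
If $L\ge\max(1,2m)$ and $u\in C_0^\infty$, then
$$
\int\min\big(|F|^2/L,\sqrt L\big)|u|^2\,dxdv\le40\norm{Ku}\norm u .
$$
\end{lemma}

\begin{proof}
Let $g(s)=3+\arctan s$, so that $1\le g\le5$ and $|g''|\le g'\le1$. We evaluate
$g$ and its derivatives at $s=F\cdot v/L$. Integration by parts gives
\begin{align*}
\Re(Ku,gu)&=\int\frac g2|\D_vu|^2+\Big(\frac g2|v|^2
+\frac{g'}{2L}(|F|^2-U''v\cdot v)-\frac{g''|F|^2}{4L^2}\Big)|u|^2\\
&\ge\frac14\int\Big(|v|^2+\frac{g'|F|^2}L\Big)|u|^2 .
\end{align*}
Where $|v|^2\le\sqrt L$, we have
$g'|F|^2/L\ge(L/|F|^2+L^{-1/2})^{-1}\ge\frac12\min(|F|^2/L,\sqrt L)$. The lemma
follows.
\end{proof}

\begin{lemma}\label{loc}
Let $u\in C_0^\infty$ with $\norm u=1$ and $\norm{(K-z)u}\le\ell$, and let
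$R\ge1$. There is $\tilde u\in C_0^\infty$ with $\norm{\tilde u}=1$ and
$\operatorname{supp}\tilde u\subset\operatorname{supp}u$, supported in $x$ in a
ball of radius $R$, such that $\norm{(K-z)\tilde u}\le\ell+C/R$. Here $C$ depends
only on $n$ and on a bound for $\ell+|z|$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty$ be supported in the unit ball, with $L^2$ norm $1$,
and put $\varphi_y(x)=R^{-n/2}\varphi((x-y)/R)$. Then
$\int\norm{\varphi_yu}^2dy=1$. Since $[K,\varphi_y]=v\cdot\varphi_y'$,
$$
\Big(\int\norm{(K-z)\varphi_yu}^2dy\Big)^{1/2}\le\ell+CR^{-1}\norm{vu}.
$$
By \eqref{energy}, we can take $\tilde u=\varphi_yu/\norm{\varphi_yu}$ for a
suitable $y$.
\end{proof}

For a real symmetric matrix $H$ and $p\in\R^n$, let $K_{H,p}$ be the operator
\eqref{defK} with $F(x)=Hx+p$.

\begin{lemma}\label{affine}
We have $\nu(K_{H,p}-z)\ge\nu(K_{H,0}-z)$.
\end{lemma}

\begin{proof}
A translation in $x$ reduces us to $Hp=0$. If $p\ne0$, a rotation gives
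$p=|p|e_1$ and $He_1=0$. After Fourier transformation in $x_1$, $K_{H,p}$ is the
direct integral of the operators
$$
K'+i(\xi v_1-|p|D_{v_1}),\qquad\xi\in\R,\quad D_{v_1}=-i\D_{v_1}.
$$
Here $K'$ does not depend on $\xi$ or $p$, and commutes with the unitary group
generated by $D_{v_1}^2+v_1^2$. This group rotates the pair $(v_1,D_{v_1})$. The
fibre is therefore unitarily equivalent to $K'+i(\xi^2+|p|^2)^{1/2}v_1$, which is
a fibre of $K_{H,0}$. It remains to note that $\nu$ of a direct integral is the
essential infimum of $\nu$ over the fibres.
\end{proof}

\subsection{Proof of Theorem \ref{main} a)}

Write $K^h$, $U_h$, $F_h$ to show the dependence on $h$, and put
$H(x_0)=V''(x_0)/\gamma^2$. By \eqref{nu}, it suffices to prove that
\begin{equation}\label{limit}
\lim_{h\to0}\nu(K^h-z)=\min_{x_0\in\mathcal C}\nu(K_{H(x_0),0}-z).
\end{equation}
The convergence is then locally uniform, by the Lipschitz property.

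If $x_0\in\mathcal C$ is taken as the origin, then $K^hu\to K_{H(x_0),0}u$ for
every $u\in C_0^\infty$. Hence $\limsup\nu(K^h-z)\le\nu(K_{H(x_0),0}-z)$.

Conversely, suppose that $\ell=\liminf\nu(K^h-z)$ is finite. Along a sequence
$h\to0$, choose unit vectors $u_h\in C_0^\infty$ with
$\norm{(K^h-z)u_h}\le\ell+o(1)$. By Lemma \ref{loc}, we may assume that $u_h$ is
supported in $x$ in a ball of radius $h^{-1/4}$. By Lemma \ref{force}, with $L$
large and fixed, this ball contains a point $y_h$ with $|F_h(y_h)|\le L^{3/4}$.
The points $x_h=\sqrt h\,y_h/\gamma$ then satisfy $V'(x_h)=\oo(\sqrt h)$. By the
assumption at infinity, a subsequence of $x_h$ tends to some $x_0\in\mathcal C$.
It follows that $U_h''\to H(x_0)$ uniformly on our balls.

Apply Lemma \ref{loc} again, with $R$ fixed. On the support of the new function
we have $F_h(x)=H(x_0)x+p_h+o(1)$ for some $p_h\in\R^n$. Lemma \ref{affine} and
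\eqref{energy} give
$$
\nu(K_{H(x_0),0}-z)\le\nu(K_{H(x_0),p_h}-z)\le\ell+C/R+o(1).
$$
Letting $h\to0$ and then $R\to\infty$, we get $\nu(K_{H(x_0),0}-z)\le\ell$. This
proves \eqref{limit}, and shows that the minimum is attained if $\mathcal C$ is
not empty. \qed

\section{A trace formula in the quadratic case}\label{secquad}

Let $m>0$, and let $K_0$ be the operator \eqref{defK} with $F=mx$ and $G=0$. Let
$W$ be real, smooth, and bounded with all its derivatives. Put
$$
K_s=K_0-sZ,\qquad Z=W'(x)\cdot\D_v,\qquad s\in\C .
$$
Proposition \ref{ext} applies with $G=sW'$. We fix one of the sets $\Omega$ given
there; it does not depend on $s$.

\begin{lemma}\label{traceclass}
The operator $K_s$ has compact resolvent, and $(t,s)\mapsto e^{-tK_s}$ is
holomorphic on $\Omega\times\C$ with values in the trace class.
\end{lemma}

\begin{proof}
For $t>0$, $e^{-tK_s}$ is the locally bounded strong limit of $(1+tK_s/N)^{-N}$,
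so it is entire in $s$. By Morera's theorem and analytic continuation in $t$, the
same holds for $t\in\Omega$. Being locally bounded, $e^{-tK_s}$ is jointly
holomorphic in operator norm.

The global subelliptic estimate for $K_0$ (\cite{PS}, see also \cite{HerNi}) says
that $\mathcal D(K_0)$ embeds continuously in the domain of
$(-\Delta_{x,v}+|x|^2+|v|^2)^{1/3}$. Hence $(K_0+\lambda)^{-1}$, $\lambda>0$, lies
in the Schatten class of some finite integer order $N$. For $s$ in a bounded set
and $\lambda$ large, \eqref{energy} shows that
$$
(K_s+\lambda)^{-1}=(K_0+\lambda)^{-1}\big(1-sZ(K_0+\lambda)^{-1}\big)^{-1}
$$
is holomorphic in $s$ with values in this class. We conclude by the identity
$e^{-tK_s}=(K_s+\lambda)^{-N}(\lambda-\D_t)^Ne^{-tK_s}$, which holds for $t>0$
and hence on $\Omega$.
\end{proof}

Now let $n=1$ or $2$. If $n=2$, we identify $\R^2$ with $\C$ and take
$\phi=2\pi/N$ for an integer $N\ge2$. If $n=1$ we take $\phi=\pi$. The rotation
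$\mathcal Ru(x,v)=u(e^{i\phi}x,e^{i\phi}v)$ commutes with $K_0$. Put
\begin{equation}\label{deff}
f(t,s)=\tr(e^{-tK_s}\mathcal R),\qquad
\mathcal L(a)=\int_{\R^n}x\cdot W'(x)\,e^{-a|x|^2}dx\quad(\Re a>0).
\end{equation}
For $l\in\Z$ let $k_l=(\phi+2\pi l)/t$, and define
\begin{equation}\label{defA}
c_l=\frac1{(m-k_l^2)^2+k_l^2},\qquad A(t)=\frac t{2\sum_lc_l},\qquad
\Lambda(t)=\frac{\sum_l(m-k_l^2)c_l}{\sum_lc_l}.
\end{equation}
The functions $A$ and $\Lambda$ are meromorphic for $t\ne0$. We have $A>0$ for
$t>0$, and $\Lambda<0$ for small $t>0$.

\begin{prop}\label{trace}
For $t>0$ we have $f(t,0)>0$ and
\begin{equation}\label{formula}
\D_sf(t,0)=-t\,\Lambda(t)\,f(t,0)\,\big(A(t)/\pi\big)^{n/2}\,\mathcal L(A(t)).
\end{equation}
\end{prop}

\begin{proof}
Write $X=(x,v)$. We use Mehler's formula in its variational form. The kernel of
$e^{-tK_0}$ is $c(t)e^{-S_t(X,X')}$, with $c(t)>0$ and
$$
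S_t(X,X')=\min\ \frac12\int_0^t\big(|\ddot q+mq|^2+|\dot q|^2\big)dr ,
$$
the minimum being taken over $H^2$ paths with $(q,\dot q)(0)=X'$ and
$(q,\dot q)(t)=X$. (This is the Feynman-Kac formula for the Gaussian process
$dx=v\,dr$, $dv=-mx\,dr+dB_r$, killed at the rate $|v|^2/2$, after a
Cameron-Martin shift by the minimizing path.) The first variation formula gives
$\D_vS_t=(\ddot q+mq)(t)$ for the minimizer $q$. The quadratic form $S_t$ is
positive definite, so $Ze^{-tK_0}$ and $e^{-tK_0}Z$ have kernels in the Schwartz
class.

In Duhamel's formula
$\D_se^{-tK_s}|_{s=0}=\int_0^te^{-(t-r)K_0}Ze^{-rK_0}dr$, one of the two times is
at least $t/2$. So the integrand is bounded in trace norm, and cyclicity gives
$$
\D_sf(t,0)=t\tr(Ze^{-tK_0}\mathcal R).
$$
This trace and $f(t,0)$ are obtained by integrating the kernels of $Ze^{-tK_0}$
and $e^{-tK_0}$ over $X'=e^{-i\phi}X$. We integrate first in $v$, with $x$ fixed.

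Minimizing $S_t(X,e^{-i\phi}X)$ in $v$ amounts to minimizing the action over the
paths
$$
q(r)=\sum_la_le^{ik_l(r-t)},\qquad\sum_la_l=x .
$$
The action of such a path is $\frac t2\sum|a_l|^2/c_l$. By the Cauchy-Schwarz
inequality its minimum is $A(t)|x|^2$, attained for $a_l=xc_l/\sum_jc_j$. (For
$n=1$ this path is real.) For this path we have
$\D_vS_t=(\ddot q+mq)(t)=\Lambda(t)x$.

The mean of an affine function against a Gaussian is its value at the centre.
Hence, with the same constant $\tilde c(t)>0$ in both formulas,
$$
f(t,0)=\tilde c(t)\big(\pi/A(t)\big)^{n/2},\qquad
\tr(Ze^{-tK_0}\mathcal R)=-\tilde c(t)\Lambda(t)\mathcal L(A(t)).
$$
This gives \eqref{formula}.
\end{proof}

The angle $\theta_*$ now appears for the second time.

\begin{lemma}\label{negative}
Let $\theta_*<\theta<\pi/2$. Assume that $n=2$, or that $n=1$ and $m\le1/2$. Then
$\phi$ can be chosen so that $\Re A(t_1)<0$ for some $t_1$ with
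$|\arg t_1|<\theta$.
\end{lemma}

\begin{proof}
If $m\le1/2$, then $\theta>\pi/6$. We take $\phi=\pi$. As $t\to0$, we have
$A(t)\sim ct^{-3}$ with $c>0$, which gives the result.

Let $m>1/2$ and $n=2$, and choose $\theta_*<\vartheta<\min(\theta,\pi/6)$. For
$k>0$ put
$$
J(k)=k^4e^{-3i\vartheta}+(1-2m)k^2e^{-i\vartheta}+m^2e^{i\vartheta},
$$
so that
$$
\Re J(k)=\cos\vartheta\,\big((1-4\sin^2\vartheta)k^4-(2m-1)k^2+m^2\big).
$$
Since $0<1-4\sin^2\vartheta<1-4\sin^2\theta_*=(1-\frac1{2m})^2$, this quadratic
polynomial in $k^2$ has two distinct positive roots. Fix $k$ with $\Re J(k)<0$,
and let $t_1=\phi e^{i\vartheta}/k$. Then $k_l=ke^{-i\vartheta}(1+Nl)$. Hence
$c_0=e^{i\vartheta}/J(k)$ and $\sum_{l\ne0}c_l=\oo(N^{-4})$. It follows that
$2A(t_1)/|t_1|\to J(k)$ as $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{angle}}\label{secangle}

\subsection{A lemma on separate analyticity}

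The following form of Hartogs' theorem is classical.

\begin{lemma}\label{Hartogs}
Let $\Sigma\subset\C$ be open and convex, and let $\Delta\subset\Sigma$ be a disc.
Let $f$ be holomorphic on $\Delta\times\C$. Assume that $f(\cdot,s)$ extends
holomorphically to $\Sigma$ for all $s$ in a set $E$ which is not polar. Then $f$
extends holomorphically to $\Sigma\times\C$.
\end{lemma}

\begin{proof}
Suppose that $f=\sum a_j(s)(t-t_0)^j$ is holomorphic for $|t-t_0|<r$, $s\in\C$,
and that the disc $|t-t_0|<R$ lies in $\Sigma$. The subharmonic functions
$j^{-1}\log|a_j|$ are locally uniformly bounded from above. Their upper limit $u$
satisfies $u\le-\log r$ on $\C$ and $u\le-\log R$ on $E$.

The upper regularization $u^*$ is subharmonic or identically $-\infty$, and it
equals $u$ outside a polar set \cite[Section 3.4]{Ra}. Being bounded from above
on $\C$, it is constant. Since $E$ is not polar, $u^*\le-\log R$. By Hartogs'
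lemma, the series converges locally uniformly for $|t-t_0|<R$, $s\in\C$.
Repeating this step continues $f$ along every path in $\Sigma$, and the monodromy
theorem applies.
\end{proof}

\subsection{Choice of $W$}

Let $n=1$ or $2$, and let $0\ne\chi\in C_0^\infty(]0,1[;\R)$. Put
$W(x)=w(|x|^2)$, where $w(0)=0$ and
$$
\varrho^{n/2}w'(\varrho)=\sum_{j\ge1}e^{-2^{j/2}}\chi(\varrho-2^j).
$$
Then $W$ is smooth and bounded with all its derivatives. In polar coordinates we
find
$$
\mathcal L(a)=|S^{n-1}|\Big(\int\chi(\varrho)e^{-a\varrho}d\varrho\Big)
\sum_{j\ge1}e^{-2^{j/2}}(e^{-a})^{2^j}.
$$
The integral is an entire function of $a$, not identically zero. The power series
in $e^{-a}$ has radius of convergence $1$. By Hadamard's gap theorem, the unit
circle is its natural boundary. Therefore
\begin{equation}\label{boundary}
\mathcal L\text{ has no holomorphic extension near any point of }i\R .
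\end{equation}
The scaling \eqref{defU} replaces $\mathcal L(a)$ by a nonzero multiple of
$\mathcal L(\gamma^2a/h)$. So it preserves \eqref{boundary}, and we keep the
letter $W$ for the scaled function. For $n\ge3$ we take the two-dimensional $W$,
as a function of $(x_1,x_2)$.

\subsection{End of the proof}

The shift by $n/2$ does not affect the lower limit in the theorem, so we work
with $K_s$, $s\in\R$. Its resolvent is compact by Lemma \ref{traceclass}. By
\eqref{specG} with $G=sW'$, for every $\theta<\theta_*$ only finitely many
eigenvalues satisfy $\Re z<|z|\sin\theta$.

Now let $\theta_*<\theta<\pi/2$. Let $E_\theta$ be the set of $s\in\R$ for which
only finitely many eigenvalues of $K_s$ satisfy $\Re z<|z|\sin\theta$. Countable
unions of polar sets are polar, so it suffices to show that $E_\theta$ is polar.
For $n\ge3$, we may multiply the eigenfunctions of the two-dimensional operator
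by the Gaussian ground state in the other variables. This shifts the eigenvalues
by $(n-2)/2$. So it is enough to treat $n\le2$.

Choose $\phi$ and $t_1$ by Lemma \ref{negative}, and put
$\Sigma=\{t\ne0;\ |\arg t|<\theta\}$. Since $W$ is radial, $K_s$ commutes with
$\mathcal R$. Apply Lidskii's theorem and the spectral mapping theorem for compact
semigroups on each of the finitely many eigenspaces of $\mathcal R$. For $t>0$
this gives
$$
f(t,s)=\sum_j\omega_je^{-tz_j},\qquad|\omega_j|=1,\qquad\sum_je^{-t\Re z_j}<\infty,
$$
where the $z_j$ are the eigenvalues of $K_s$, repeated with algebraic
multiplicity. If $s\in E_\theta$ and $t\in\Sigma$, then
$$
\Re(tz_j)\ge|t||z_j|\sin(\theta-|\arg t|)
$$
for all but finitely many $j$. The series then converges locally uniformly in
$\Sigma$, and $f(\cdot,s)$ extends holomorphically to $\Sigma$.

Suppose that $E_\theta$ is not polar. By Lemmas \ref{traceclass} and
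\ref{Hartogs}, both $f(t,0)$ and $\D_sf(t,0)$ extend holomorphically to $\Sigma$.
The zeros and poles of $A$, $A'$, $\Lambda$ and $f(\cdot,0)$ form a discrete
subset of $\Sigma$. Moving $t_1$ slightly if necessary, we join a point of the
positive axis to $t_1$ by a path in $\Sigma$ that avoids this subset. Let $t_*$
be the first point of the path at which $\Re A=0$.

Before $t_*$, analytic continuation of \eqref{formula} along the path gives
$$
\mathcal L(A(t))=-\frac{\D_sf(t,0)}{t\,\Lambda(t)f(t,0)(A(t)/\pi)^{n/2}} .
$$
The right side is holomorphic near $t_*$, and $A$ is biholomorphic near $t_*$.
Hence $\mathcal L$ extends holomorphically to a neighborhood of the point
$A(t_*)\in i\R$. This contradicts \eqref{boundary}, and Theorem \ref{angle} is
proved. \qed

\begin{thebibliography}{99}
\small
\bibitem{AC} J. Aguilar, J.-M. Combes, {\it A class of analytic perturbations for
one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971).
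\bibitem{AV} A. Aleman, J. Viola, {\it On weak and strong solution operators for
evolution equations coming from quadratic operators}, arXiv:1409.1262.
\bibitem{ABL} P. Alphonse, J.-M. Bouclet, M. L\'eautaud, {\it Short-time
parametrix for the Fokker-Planck semigroup and applications}, arXiv:2607.13814.
\bibitem{An} S. Angenent, {\it Nonlinear analytic semiflows}, Proc. Roy. Soc.
Edinburgh Sect. A 115 (1990).
\bibitem{BLM} J.-F. Bony, D. Le Peutrec, L. Michel, {\it Eyring-Kramers law for
Fokker-Planck type differential operators}, arXiv:2201.01660.
\bibitem{Ch} T. Christiansen, {\it Several complex variables and the distribution
of resonances in potential scattering}, Comm. Math. Phys. 259 (2005).
\bibitem{Deg1} P. Degond, {\it Spectral theory of the linearized Vlasov-Poisson
equation}, Trans. Amer. Math. Soc. 294 (1986).
\bibitem{Deg2} P. Degond, {\it Global existence of smooth solutions for the
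Vlasov-Fokker-Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ecole
Norm. Sup. 19 (1986).
\bibitem{Del} L. Delande, {\it Hypocoercivity and metastability of degenerate KFP
equations at low temperature}, arXiv:2601.04784.
\bibitem{EH} J.-P. Eckmann, M. Hairer, {\it Spectral properties of hypoelliptic
operators}, Comm. Math. Phys. 235 (2003).
\bibitem{HelNi} B. Helffer, F. Nier, {\it Hypoelliptic estimates and spectral
theory for Fokker-Planck operators and Witten Laplacians}, Lecture Notes in Math.
1862, Springer, 2005.
\bibitem{HHS} F. H\'erau, M. Hitrik, J. Sj\"ostrand, {\it Tunnel effect for
Kramers-Fokker-Planck type operators}, Ann. Henri Poincar\'e 9 (2008).
\bibitem{HerNi} F. H\'erau, F. Nier, {\it Isotropic hypoellipticity and trend to
equilibrium for the Fokker-Planck equation with a high-degree potential}, Arch.
Ration. Mech. Anal. 171 (2004).
\bibitem{HSS} F. H\'erau, J. Sj\"ostrand, C. C. Stolk, {\it Semiclassical analysis
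for the Kramers-Fokker-Planck equation}, Comm. Partial Differential Equations 30
(2005), arXiv:math/0406275.
\bibitem{LM} J.-L. Lions, E. Magenes, {\it Non-homogeneous boundary value problems
and applications}, Vol. I, Springer, 1972.
\bibitem{NSW} F. Nier, X. Sang, F. White, {\it Global subelliptic estimates for
geometric Kramers-Fokker-Planck operators on closed manifolds}, arXiv:2402.07511.
\bibitem{Ol} F. W. J. Olver, {\it Asymptotics and special functions}, Academic
Press, 1974.
\bibitem{PS} K. Pravda-Starov, {\it Subelliptic estimates for quadratic
differential operators}, Amer. J. Math. 133 (2011).
\bibitem{Ra} T. Ransford, {\it Potential theory in the complex plane}, Cambridge
University Press, 1995.
\bibitem{Wa} X. P. Wang, {\it Resonances of the Kramers-Fokker-Planck operator},
arXiv:2611.12272.
\end{thebibliography}

\end{document}
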